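\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\let\Re\relax\let\Im\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Im}{Im}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\Zsv}{\mathcal Z^{\rm sv}}
\newcommand{\Jeqv}{J^{\rm eqv}}
\newcommand{\gr}{\mathfrak g}
\newcommand{\beqv}[2]{\beta^{\rm eqv}\!\left[\begin{smallmatrix}#1\\#2\end{smallmatrix}\right]}
\newcommand{\cplus}[2]{\mathcal C^+\!\left[\begin{smallmatrix}#1\\#2\end{smallmatrix}\right]}

\title{Loop order and modular depth of modular graph forms\\ and their matroid generalizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Modular graph forms, the lattice sums of genus-one closed-string amplitudes, have been conjectured to be equivariant iterated Eisenstein integrals whose depth does not exceed the loop order. We prove this at every loop order, and for the larger class of sums in which the graph is replaced by any regular matroid. A sum of rank $r$ is a combination of Brown's equivariant integrals of depth at most $r$. The coefficients are single-valued multiple zeta values, and they are rational at depths $r$ and $r-1$. The multiple zeta values in the Laurent polynomial also have depth at most $r$. For general integer matrices the sums can leave Brown's algebra, but the bound by the rank persists for a congruence subgroup.
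\end{abstract}

\tableofcontents

\section{Introduction}

At genus one, the low-energy expansion of closed-string amplitudes is built from nested sums over the discrete momenta on a torus. These sums are labelled by Feynman graphs, transform as non-holomorphic modular forms and are known as \emph{modular graph forms} (MGFs) \cite{DGGV,DG}. They obey many relations that are invisible in their summands. Their expansion at the cusp involves multiple zeta values (MZVs), which were conjectured to be single-valued \cite{DGGV,Zerbini}. Brown proposed an explanation for both features: MGFs should belong to his algebra of \emph{equivariant iterated Eisenstein integrals} (EIEIs) \cite{BrownI,BrownII}.

Dorigoni et al.\ \cite{source} turned this proposal into a dictionary. They introduced modular forms $\beta^{\rm eqv}$, conjectured that MGFs are linear combinations of them with single-valued MZVs as coefficients, and confirmed many cases at depths two and three. Brown's series has since been expressed through zeta generators \cite{zeta} and extended to a marked point \cite{SST} and to level two \cite{level2}. There is also an algorithm that converts a given MGF into $\beta^{\rm eqv}$ up to integration constants \cite{CD}. The closest general statements are those of \cite{GKS}, which involve a conjectural representation of Tsunogai's derivations, and Panzer's announcement that modular graph functions are single-valued iterated Eisenstein integrals \cite{Panzer}.

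Containment in Brown's algebra leaves two questions open. The first is which EIEIs a given graph can produce. Broedel, Schlotterer and Zerbini conjectured that the loop order bounds the depth \cite{BSZ}, and the relation between the two was raised again in \cite{CD}. The second is whether graphs are needed at all. The approaches of \cite{GKS,Panzer} integrate over the vertices, and a general lattice sum has no vertices.

In this work, we address both questions. We allow the momenta to be any unimodular system of linear forms in $r$ variables, that is, any regular matroid of rank $r$. For a graph, $r$ is the loop order. We prove that every convergent sum of this kind without (anti)holomorphic subsums has the following properties:
\begin{itemize}
\item it is a combination of EIEIs of depth at most $r$ with single-valued MZVs as coefficients,
\item the coefficients at depths $r$ and $r-1$ are rational,
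\item its Laurent polynomial is homogeneous and contains only single-valued MZVs of depth at most $r$.
\end{itemize}
For graphs, this gives the conjecture of \cite{BSZ} and sharpens the containment conjectured in \cite{source} by the bounds in terms of $r$. The rationality statement shows that some EIEIs of depth two cannot be reached with two loops. We also show that unimodularity cannot be dropped, and we extend the bound by the rank to all integer matrices at higher level.

The proof works in momentum space and uses several known ideas. Lemma \ref{lem:line} is a version of holomorphic subgraph reduction \cite{DG,GK} for hyperplane arrangements. We regulate it by inserting characters, as in the elliptic MGFs of \cite{DKS,HSV}. The integrations over one marked point follow Schnetz's single-valued integration \cite{Schnetz}, whose use at genus one is due to Panzer \cite{Panzer}. A related strategy was suggested in \cite{BrownII}.

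\subsection*{Outline}

Section \ref{sec:basics} defines the sums and collects the results that we use from the literature. In section \ref{sec:de}, we derive differential equations in which every Eisenstein series lowers the rank. Section \ref{sec:match} states and proves the main theorem, section \ref{sec:ex} gives examples, and section \ref{sec:general} treats arbitrary integer matrices.

\section{Basics}\label{sec:basics}

Throughout, $\Lambda=\ZZ+\tau\ZZ$, $q=e^{2\pi i\tau}$ and $y=\pi\Im\tau$. We write ${\rm G}_k=\sum_{p\in\Lambda\setminus0}p^{-k}$ and $\tilde{\rm G}_k=(2\pi i)^{-k}{\rm G}_k$, and $\Zsv$ is the $\QQ$-algebra of single-valued MZVs. In error terms, $M$ is an unspecified integer.

\subsection{Modular graph forms and unimodular sums}

Let $L$ be a lattice of rank $r$, and let $\ell_1,\ldots,\ell_n$ be non-zero integral linear forms on $L$ that span $L_\QQ^*$. For integers $a_e,b_e\geq0$ with sums $A$ and $B$, put
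\begin{equation}\label{def}
\mathcal C^+(\tau)=\frac{(\Im\tau)^A}{\pi^B}\sum_{\substack{p\in L\otimes\Lambda\\ \ell_1(p)\cdots\ell_n(p)\neq0}}\ \prod_{e=1}^n\frac1{\ell_e(p)^{a_e}\,\overline{\ell_e(p)}^{\,b_e}}\,.
\end{equation}
We call the sum \emph{admissible} if it converges absolutely, the forms with $a_e>0$ span $L_\QQ^*$, and so do the forms with $b_e>0$. We call it \emph{unimodular} if every basis of $L_\QQ^*$ chosen among the $\ell_e$ is a $\ZZ$-basis of $L^*$. Until section \ref{sec:general}, all systems of forms are unimodular.

For a bridgeless graph, take $L$ to be its cycle lattice and $\ell_e$ the momentum through the edge $e$. The bases are the complements of spanning forests, so this system is unimodular, and (\ref{def}) is the MGF in the normalization of \cite{source}. The spanning conditions exclude closed holomorphic and antiholomorphic subgraphs, as in \cite{source,CD}. This restriction is necessary because ${\rm G}_k$ is an MGF but not an EIEI.

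\subsection{Equivariant iterated Eisenstein integrals}\label{sec:eiei}

Tsunogai's derivations $\epsilon_k$, for even $k\geq0$, are the bihomogeneous derivations of the free Lie algebra on $\mathsf a,\mathsf b$ with $\epsilon_k(\mathsf a)={\rm ad}_{\mathsf a}^k\mathsf b$ and $\epsilon_k([\mathsf a,\mathsf b])=0$. Let $\mathcal U$ be the enveloping algebra over $\QQ$ of the Lie algebra generated by the $\epsilon_k^{(j)}={\rm ad}_{\epsilon_0}^j\epsilon_k$ with $k\geq4$. It is graded by the degree $\sum k_i$, and its augmentation ideal is $\mathcal U_+$. A \emph{functional} is a $\QQ$-linear map $\mathcal U\to\CC$ that vanishes in large degree. Fix a basis $\lambda_i$ of the $\QQ$-valued functionals, homogeneous in degree and $\mathfrak{sl}_2$-weight, where $\lambda_0$ is the augmentation.

The holomorphic iterated Eisenstein integrals, regularized at the cusp, form a group-like series $I(\tau)$ with
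\begin{equation}\label{Ieq}
-2\pi i\,\partial_\tau I=[\epsilon_0,I]+\sum_{k\geq4}(k-1){\rm G}_k\,\epsilon_k\,I\,.
\end{equation}
They give rise to the rings
\begin{equation}
\mathcal H=\sum_i\CC[\tau]\,\lambda_i(I)\,,\qquad \mathcal A=\overline{\mathcal H}[y^{\pm1}]\,,\qquad \mathcal K=\mathcal H\cdot\mathcal A\,.
\end{equation}

We write Brown's series \cite{BrownII} in the conventions of \cite[sections 3.4 and 4.1]{source}, as $\Jeqv=\sum_P\epsilon[P]\beta^{\rm eqv}[P]$. Here $\epsilon[P]$ is a rational multiple of a product of $|P|$ generators $\epsilon_k^{(j)}$, and $|P|$ is the depth. Put $\beta_i=\lambda_i(\Jeqv)$ and $D=y(\tau-\bar\tau)\partial_\tau$. We use the following facts from \cite{BrownII,source}, which hold for each of Brown's choices of $\Jeqv$.
\begin{enumerate}
\item[(E1)] Each $\beta_i$ is a modular form of some weight $(0,w_i)$ and lies in $\Zsv[y^{\pm1}][[q,\bar q]]$.
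\item[(E2)] $4D\Jeqv=[\epsilon_0,\Jeqv]+\sum_{k\geq4}(k-1)(4y)^k\tilde{\rm G}_k\,\epsilon_k\Jeqv$.
\item[(E3)] $\Jeqv=\varrho(I)\,V$. Here $\varrho\in SL(2,\CC[y^{\pm1}])$ acts on $\mathcal U$ by degree-preserving automorphisms, and $V$ is group-like with coefficients in $\mathcal A$. In the notation of \cite{source}, the two factors are $J_+$ and $B^{\rm sv}\phi^{\rm sv}(\widetilde{J_-})$.
\item[(E4)] An admissible sum of rank one is zero or a rational multiple of $\beqv{A-1}{A+B}$.
\end{enumerate}

By Matthes' theorem \cite[Theorem 3.1]{Matthes}, the iterated integrals of words in $1,{\rm G}_4,{\rm G}_6,\ldots$ are linearly independent over the field generated by quasimodular forms. The functions $\tau^a\lambda_i(I)$ are coefficients of $Ie^{-\tau\epsilon_0/2\pi i}$, and by Lazard elimination they correspond to linearly independent combinations of such words. So they are independent over the same field.

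Now regard $\tau$ and $\bar\tau$ as independent variables. By (E3), the $\beta_i$ and the $\lambda_i(I)$ are related in bounded degree by an invertible matrix over $\mathcal A$, whose entries are rational in $\tau$. This gives a fifth property.
\begin{enumerate}
\item[(E5)] The $\beta_i$ span $\mathcal K$ over $\mathcal A$. They are linearly independent over the ring generated by rational functions of $\tau,\bar\tau$, holomorphic modular forms and antiholomorphic functions.
\end{enumerate}

\subsection{Elliptic polylogarithms}\label{sec:empl}

Let $z=u\tau+v$ with real co-moving coordinates $u,v$, and put $\xi=2\pi iz$ and $\tilde\Lambda=2\pi i\Lambda$. The characters
\begin{equation}
\chi_z(t)=\exp\big((\xi\bar t-\bar\xi t)/4y\big)\,,\qquad t\in\tilde\Lambda\,,
\end{equation}
are independent of $\tau$ in co-moving coordinates. We normalize the Kronecker--Eisenstein kernels \cite{BL} by
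\begin{equation}
\frac{\theta_1'(0)\theta_1(z+\alpha)}{\theta_1(z)\theta_1(\alpha)}=\sum_{k\geq0}(2\pi i)^kg^{(k)}(z)\,\alpha^{k-1}\,,\qquad f^{(k)}=\sum_{j=0}^k\frac{u^j}{j!}\,g^{(k-j)}\,.
\end{equation}
Then $f^{(0)}=1$, and for $k\geq1$ we have, as distributions on the torus,
\begin{equation}\label{fk}
f^{(k)}(z)=-\sum_{t\in\tilde\Lambda\setminus0}\frac{\chi_z(t)}{t^k}\,.
\end{equation}
Up to $O(|z|)$, the kernel $f^{(1)}$ equals $1/\xi$, the kernel $f^{(2)}$ equals $u/\xi-\tilde{\rm G}_2$, and $f^{(k)}$ equals $-\tilde{\rm G}_k$ for $k\geq3$. The modular invariant Green function $\gr(z)=-4y\sum_{t\neq0}\chi_z(t)|t|^{-2}$ satisfies
\begin{equation}\label{green}
\gr(z)=\log|2\pi\eta^2z|^2+O(|z|^2)\,,\qquad(\tau-\bar\tau)\partial_\tau\gr=-4yf^{(2)}\,,
\end{equation}
where $\eta$ is Dedekind's function and the derivative is taken at fixed $u,v$.

On the parallelogram $\Pi=\{0<u,v<1\}$, let $\Gamma(z)$ be the solution of
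\begin{equation}
\partial_z\Gamma=-\sum_{k\geq0}(2\pi i)^kg^{(k)}(z)\,({\rm ad}_{\mathsf a}^k\mathsf b)\,\Gamma\,,\qquad\Gamma=(1+O(z))(2\pi\eta^2z)^{\mathsf t}\,,\qquad\mathsf t=-[\mathsf a,\mathsf b]\,.
\end{equation}
Its coefficients $\Gamma_w$, for words $w$ in the letters ${\rm ad}_{\mathsf a}^k\mathsf b$, span an algebra. This algebra contains $z$ and a primitive of each $g^{(k)}\Gamma_w$.

The monodromies are $\Gamma(z+1)=\Gamma(z)\mathbb A$ and $\Gamma(z+\tau)=e^{-2\pi i\mathsf a}\Gamma(z)\mathbb B$. By \cite[section 1.2.3]{Enriquez}, both $\mathbb A$ and $\mathbb B$ solve
\begin{equation}\label{mono}
-2\pi i\,\partial_\tau\mathbb X=\Big(\epsilon_0+\sum_{k\geq4}(k-1){\rm G}_k\epsilon_k\Big)\mathbb X\,.
\end{equation}
The reference normalizes $\Gamma$ without $\eta^2$ and has an extra term ${\rm G}_2\epsilon_2={\rm G}_2\,{\rm ad}_{\mathsf t}$. Our normalization removes it because $2\pi i\,\partial_\tau\log\eta^2=-{\rm G}_2$. By (\ref{Ieq}), the solutions of (\ref{mono}) are $Ie^{-\tau\epsilon_0/2\pi i}\mathbb X_0$ with constant $\mathbb X_0$. Hence the coefficients of $\mathbb A$ and $\mathbb B$ lie in $\mathcal H$.

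\subsection{Single-valued polylogarithms}\label{sec:sv}

Brown's single-valued polylogarithms $\mathcal L_w(\sigma)$ on $\CC\setminus\{0,1\}$ \cite{Brownsv,Brownsvmzv} form a group-like series in letters $x_0,x_1$ with
\begin{equation}
\partial_\sigma\mathcal L=\Big(\frac{x_0}\sigma+\frac{x_1}{\sigma-1}\Big)\mathcal L\,.
\end{equation}
It behaves as $|\sigma|^{2x_0}$ at $0$ and as $|1-\sigma|^{2x_1}\mathbb W(x_0,x_1)$ at $1$, with errors vanishing linearly up to logarithms. The coefficients $\zeta_w^{\rm sv}$ of $\mathbb W$ span $\Zsv$. The weight of $\zeta_w^{\rm sv}$ is $|w|$, and its depth is at most the number of letters $x_1$. With $x_\infty=-x_0-x_1$, comparison with $\mathcal L(x_\infty,x_1;1/\sigma)$ gives the behaviour $|\sigma|^{-2x_\infty}\mathbb W(x_\infty,x_1)^{-1}\mathbb W(x_0,x_1)$ at infinity.

Let $\mathcal V_d$ be the $\QQ$-span of the functions $y^{-|w|-|w'|}\zeta_{w'}^{\rm sv}\mathcal L_w(\sigma)$ in which $w$ and $w'$ together contain at most $d$ letters $x_1$. Let $\mathcal V_d^{\rm c}$ be the span of those with $w$ empty. The above formulae imply:
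\begin{enumerate}
\item[(V1)] $\mathcal V_d\mathcal V_{d'}\subset\mathcal V_{d+d'}$. Every element of $\frac1{y\sigma}\mathcal V_d+\frac1{y(\sigma-1)}\mathcal V_{d-1}$ has a $\partial_\sigma$-primitive in $\mathcal V_d$.
\item[(V2)] At $0$ and $\infty$, an element of $\mathcal V_d$ is asymptotic to a polynomial in $y^{-1}\log|\sigma|^2$ with coefficients in $\mathcal V_d^{\rm c}$. At $1$, the same holds with $y^{-1}\log|1-\sigma|^2$.
\end{enumerate}

\section{Differential equations from lattice sums}\label{sec:de}

Partial fractions can turn a convergent sum into divergent ones. We therefore insert characters, derive the differential equations for distributions, and remove the characters at the end.

\subsection{Sums with characters}

A \emph{flat} is an intersection $X\subset L_\QQ$ of kernels of some of the $\ell_e$, including $L_\QQ$ itself. The forms that are non-zero on $X$ are again unimodular on $X\cap L$: a basis among their restrictions extends to a basis of $L_\QQ^*$ by forms vanishing on $X$. In particular, a primitive vector $\kappa$ on a one-dimensional flat satisfies
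\begin{equation}\label{unit}
\ell_e(\kappa)\in\{0,\pm1\}\quad\text{for all }e\,.
\end{equation}
The letter $\kappa$ always denotes such a vector. Let $X^\circ$ be the set of $p\in(X\cap L)\otimes\tilde\Lambda$ at which none of the forms that are non-zero on $X$ vanishes. These sets partition $L\otimes\tilde\Lambda$.

Let $\mathcal G_A(X)$ be the $\QQ$-span of those monomials $\prod\ell_e^{-a_e}$ of degree $-A$ on $X$ whose denominators span $X^*$. For the zero flat, only $\mathcal G_0(0)=\QQ$ is non-zero. As in \cite{BV}, $\mathcal G_A(X)$ is spanned by monomials whose denominators form a basis. Indeed, a linear relation among denominators can be written as $1=\sum_{e<e'}c_e\ell_e/\ell_{e'}$. Multiplying by it preserves the spanning property and raises $\sum_ee\,a_e$, so the process terminates.

Attach a point $z_e$ of the torus to each form, and put $\chi(p)=\prod_e\chi_{z_e}(\ell_e(p))$ and $z_\kappa=\sum_e\ell_e(\kappa)z_e$. For $\varphi\in\mathcal G_A(X)$ and $\psi\in\mathcal G_B(X)$, define
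\begin{equation}
S_X[\varphi,\psi]=\sum_{p\in X^\circ}\chi(p)\,\varphi(p)\,\psi(\bar p)\,.
\end{equation}
This Fourier series has bounded coefficients and therefore defines a distribution. It has modular weight $(A,B)$, and its complex conjugate is $(-1)^{A+B}S_X[\psi,\varphi]$. We write $\mathcal S(d;A,B)$ for the $\QQ$-span of these series with $\dim X\leq d$.

\subsection{Summing along a holomorphic line}

\begin{lemma}\label{lem:line}
Let $\kappa\in X$ and $\varphi\in\mathcal G_A(X)$. Let $\psi$ be a monomial of degree $-B$ whose denominators vanish on $\kappa$ and span $(X/\QQ\kappa)^*$. Let $\mathcal Y$ be the set of flats $Y\subsetneq X$ such that no form which is non-zero on $X$ vanishes on both $Y$ and $\kappa$. For $p\in Y$, expand $\varphi(p+t\kappa)=\sum_k\varphi_{Y,k}(p)t^{-k}$ around $t=0$. Then $\varphi_{Y,k}\in\mathcal G_{A-k}(Y)$, $\psi|_Y\in\mathcal G_B(Y)$, and
\begin{equation}\label{hsr}
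\sum_{p\in X^\circ}\chi(p)\varphi(p)\psi(\bar p)=-\sum_{Y\in\mathcal Y}\sum_{k\geq0}f^{(k)}(z_\kappa)\,S_Y[\varphi_{Y,k},\psi]\,.
\end{equation}
\end{lemma}

\begin{proof}
Denominators of $\varphi$ that vanish on $Y$ become $\pm t$. The others span $Y^*$ and keep positive exponents in the expansion, so $\varphi_{Y,k}\in\mathcal G_{A-k}(Y)$. No denominator of $\psi$ vanishes on $Y$, and $Y$ injects into $X/\QQ\kappa$, so $\psi|_Y\in\mathcal G_B(Y)$. Since $\kappa\notin Y$, the products in (\ref{hsr}) are products of Fourier series in independent variables.

Divide $(X\cap L)\otimes\tilde\Lambda$ into cosets of $\tilde\Lambda\kappa$. Discard the cosets that lie in the kernel of a form which is non-zero on $X$, since they miss $X^\circ$. Call the points of the remaining cosets exceptional if they are not in $X^\circ$. The exceptional points make up the sets $Y^\circ$ with $Y\in\mathcal Y$.

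On a remaining coset, $\psi$ is constant and $\varphi$ is a rational function of one variable that vanishes at infinity. By (\ref{unit}) its poles lie in the coset, so they are exceptional. Thus $\varphi$ is the sum of its principal parts at the finitely many exceptional points $p_0$.

Multiply the principal part at $p_0\in Y^\circ$ by $\chi$ and sum over all $p_0+t\kappa$ with $t\neq0$. By (\ref{fk}), the result is
\[
-\chi(p_0)\sum_{k\geq1}f^{(k)}(z_\kappa)\varphi_{Y,k}(p_0)\,.
\]
These sums include exceptional points, which must be removed. At $p_0$, the principal parts at all other points add up to $\varphi_{Y,0}(p_0)$. Subtracting this gives the term $k=0$. Every Fourier coefficient has been rearranged only finitely, which proves (\ref{hsr}).
\end{proof}

\subsection{Differential equations with characters}

On weight $(A,B)$, let $\partial=(\tau-\bar\tau)\partial_\tau+A$ be the Maass operator at fixed co-moving coordinates.

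\begin{lemma}\label{lem:de}
For $S\in\mathcal S(d;A,B)$ there are $S_e\in\mathcal S(d;A,B{-}1)$, $S'\in\mathcal S(d;A{+}1,B{-}1)$ and $S_{\kappa,k}\in\mathcal S(d{-}1;A{-}k,B{-}1)$ such that
\begin{align}
4y\,\partial_{\xi_e}S&=S_e-\sum_\kappa\sum_{k\geq1}\ell_e(\kappa)\,f^{(k)}(z_\kappa)\,S_{\kappa,k}\,,\label{zeq}\\
\partial S&=S'+\sum_\kappa\sum_{k\geq1}k\,f^{(k+1)}(z_\kappa)\,S_{\kappa,k}\,.\label{teq}
\end{align}
For $S=S_X[\varphi,\psi]$, all flats and vectors $\kappa$ on the right are contained in $X$.
\end{lemma}

\begin{proof}
We may assume $\psi=\prod_jm_j^{-b_j}$, where the $m_j$ are a basis of $X^*$ among the forms. By unimodularity, the dual basis consists of vectors $\kappa_j$ as in (\ref{unit}). We have $4y\,\partial_\xi\chi_z(t)=\bar t\,\chi_z(t)$, and momenta in $\tilde\Lambda$ obey $(\tau-\bar\tau)\partial_\tau p=p+\bar p$. With Euler's relation, this gives
\[
4y\,\partial_{\xi_e}\chi(p)=\sum_j\ell_e(\kappa_j)\,m_j(\bar p)\,\chi(p)\,,\qquad\partial\varphi(p)=\sum_jm_j(\bar p)\,(\partial_{\kappa_j}\varphi)(p)\,,
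\]
where the directional derivatives $\partial_{\kappa_j}\varphi$ lie in $\mathcal G_{A+1}(X)$.

If $b_j>1$, then $m_j\psi\in\mathcal G_{B-1}(X)$, and the $j$-th terms belong to $S_e$ and $S'$. If $b_j=1$, apply Lemma \ref{lem:line} to $(\varphi,m_j\psi)$ and to $(\partial_{\kappa_j}\varphi,m_j\psi)$. The terms with $k=0$ again belong to $S_e$ and $S'$. For the others, set $S_{\kappa_j,k}=\sum_YS_Y[\varphi_{Y,k},m_j\psi]$ and use $(\partial_\kappa\varphi)_{Y,k+1}=-k\varphi_{Y,k}$. In particular, $f^{(1)}$ does not occur in (\ref{teq}).
\end{proof}

The sums with bounded $A+B$ span a finite-dimensional space. Equations (\ref{zeq}), (\ref{teq}) and their conjugates express all first derivatives of these sums through the sums themselves. By elliptic regularity, the sums are smooth wherever all $z_\kappa$ are non-zero on the torus.

\subsection{Removing the characters}

We send $z_n,z_{n-1},\ldots,z_1$ to zero in this order. When only $z_1,\ldots,z_m$ are left, $z_\kappa$ stands for $\sum_{e\leq m}\ell_e(\kappa)z_e$. Let $U_m$ be the set of $(z_1,\ldots,z_m,\tau)$ where no $z_\kappa$ vanishes, apart from those that vanish identically. For the latter we adopt the convention
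\begin{equation}\label{conv}
f^{(2)}(0)=0\,,\qquad f^{(k)}(0)=-\tilde{\rm G}_k\quad(k\geq3)\,.
\end{equation}
They do not occur in (\ref{zeq}) for $e\leq m$.

\begin{lemma}\label{lem:reg}
Starting from $S^{[n]}=S$, there are smooth functions $S^{[m]}$ on $U_m$ with the following properties. As $z_m\to0$, locally uniformly on $U_{m-1}$,
\begin{equation}\label{expand}
S^{[m]}=S^{[m-1]}+\sum_{j=1}^MT_j\,\gr(z_m)^j+O\big(|z_m|\,|\log|z_m||^M\big)
\end{equation}
with $T_j$ independent of $z_m$. The linear map $S^{[m]}\mapsto S^{[m-1]}$ commutes with derivatives in $z_1,\ldots,z_{m-1}$. The $S^{[m]}$ obey (\ref{zeq}) for $e\leq m$ and (\ref{teq}), with the convention (\ref{conv}).
\end{lemma}

\begin{proof}
We use descending induction on $m$ and, for fixed $m$, induction on $A+B$. We drop the superscript $[m]$ and write $\approx$ for equality up to the error in (\ref{expand}).

Near a point of $U_{m-1}$, the only kernels that fail to be smooth at $z_m=0$ are those with $z_\kappa=\pm z_m$. Let $R$ be the sum of the $S_{\kappa,1}$ over these $\kappa$. All sums on the right of (\ref{zeq}) have smaller $A+B$. Hence there are polynomials $Q,\tilde Q$ with
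\[
4y\,\xi_m\partial_{\xi_m}S\approx-R\approx-Q(\gr)\,,\qquad4y\,\bar\xi_m\partial_{\bar\xi_m}S\approx-\tilde Q(\gr)\,.
\]
The difference of the left-hand sides is an angular derivative and integrates to zero over circles, so $Q=\tilde Q$. The angular derivative is therefore $\approx0$. Radial integration gives $S\approx T(\gr)$ for a polynomial $T$ with $T'=-Q/4y$, which is (\ref{expand}).

Now let $z_m=s(u_0\tau+v_0)$ with $s\to0$. A locally uniform expansion in powers of $\log s$ has unique coefficients and can be differentiated in the sense of distributions with respect to $\tau$ and $z_1,\ldots,z_{m-1}$. We may thus insert (\ref{expand}) into the equations and compare coefficients.

In (\ref{zeq}) with $e<m$, all kernels are smooth at $z_m=0$. In (\ref{teq}), all kernels tend to the stated limits except for $f^{(2)}(z_m)$, which multiplies $R$. By (\ref{green}), the left-hand side contains the term
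\[
T'(\gr)\,(\tau-\bar\tau)\partial_\tau\gr=f^{(2)}(z_m)\,Q(\gr)\,,
\]
which cancels $f^{(2)}(z_m)R$. Setting $\gr=0$ in the remaining polynomial identities gives the equations for $S^{[m-1]}$. Smoothness follows from them as before.
\end{proof}

Since $\gr$ is modular invariant,
\begin{equation}
C_S=y^AS^{[0]}
\end{equation}
is a modular form of weight $(0,B-A)$. If the series $S$ converges absolutely, then it is continuous and $S^{[0]}$ is its value at $z_e=0$. In particular, an admissible sum (\ref{def}) equals $(-1)^B(2i)^{A+B}C_S$ for $S=S_{L_\QQ}[\prod\ell_e^{-a_e},\prod\ell_e^{-b_e}]$. It vanishes for odd $A+B$ and is thus always a rational multiple of $C_S$. At $m=0$, equation (\ref{teq}) becomes
\begin{equation}\label{Ceq}
DC_S=C_{S'}-\sum_{k\geq4\ {\rm even}}(k-1)\,y^k\tilde{\rm G}_k\,C_{S_{(k)}}\,,\qquad S_{(k)}=\sum_\kappa S_{\kappa,k-1}\,.
\end{equation}
Each $S_{(k)}$ involves only flats of dimension at most $d-1$.

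\section{Connection with equivariant iterated Eisenstein integrals}

\subsection{Matching the lattice sums with Brown's series}\label{sec:match}

The main result of this work is the following.

\begin{theorem}\label{thm:main}
Let $\mathcal C^+$ be an admissible unimodular sum of rank $r$, for instance an admissible $r$-loop MGF.
\begin{enumerate}
\item[(a)] There is a unique functional $\lambda$ with
\[
\mathcal C^+=\lambda(\Jeqv)=\sum_P\lambda(\epsilon[P])\,\beta^{\rm eqv}[P]\,,
\]
and it takes values in $\Zsv$. In particular, $\mathcal C^+\in\Zsv[y^{\pm1}][[q,\bar q]]$.
\item[(b)] The coefficient $\lambda(\epsilon[P])$ vanishes for $|P|>r$ and is rational for $|P|\geq r-1$.
\item[(c)] The Laurent polynomial of $\mathcal C^+$ is $\sum_{j\geq0}c_jy^{A-j}$, where $c_j$ is a rational combination of single-valued MZVs of weight $j$ and depth at most $r$.
\end{enumerate}
\end{theorem}

We prove these statements for every $C_S$ with $S\in\mathcal S(d;A,B)$, with $d$ in place of $r$. Sections \ref{s1} and \ref{s2} construct a complex-valued $\lambda$, section \ref{s3} proves (c), and section \ref{s4} determines the values of $\lambda$.

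\subsubsection{Reduction to one marked point}\label{s1}

Let $S=S_X[\varphi,\psi]$ with $X\neq0$, and let $\ell_m$ be the first form that is non-zero on $X$. Then $S$ is independent of $z_1,\ldots,z_{m-1}$. So $F=S^{[m]}$ depends only on $z=z_m$ and $\tau$, is smooth for $z\neq0$ and has regularized value $S^{[0]}$ at $z=0$. It has two further properties.

First, $F=4y\,\partial_\xi\big(S_X[\varphi,\psi/\ell_m]^{[m]}\big)$, and the function in brackets grows only logarithmically at $z=0$. Stokes' theorem gives
\begin{equation}\label{mean}
\int_{\CC/\Lambda}F\,{\rm d}^2z=0\,.
\end{equation}
Second, equation (\ref{zeq}) for $F$ involves only the kernels $f^{(k)}(\pm z)$ and sums $S_Y^{[m]}$ with $Y\subset X$ and smaller $A+B$. If $\ell_m$ is non-zero on $Y$, such a sum is of the same kind as $F$. Otherwise it equals $S_Y^{[0]}$. The same is true of the conjugate equation.

Let $\mathcal P$ be the $\mathcal K$-span of the products $\Gamma_w\overline{\Gamma_{w'}}$. It contains $u$ and is stable under the monodromies of section \ref{sec:empl}.

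\begin{lemma}\label{lem:P}
We have $F\in\mathcal P$ and $S^{[0]}\in\mathcal K$.
\end{lemma}

\begin{proof}
As $z\to0$, each $\Gamma_w$ is asymptotic to a polynomial in $\log(2\pi\eta^2z)$ whose constant term vanishes for $w\neq\emptyset$. Treating $z$ and $\bar z$ as independent, we obtain:
\begin{itemize}
\item[($*$)] If the $h_w$ are antiholomorphic and $\sum_w\Gamma_wh_w$ is antiholomorphic, then the sum equals $h_\emptyset$.
\end{itemize}
For the same reason, if $F\in\mathcal P$, then $S^{[0]}$ is the coefficient of $\Gamma_\emptyset\overline{\Gamma_\emptyset}$ in $F$. It is therefore enough to prove the first claim, which we do by induction on $A+B$.

By the induction hypothesis, $\partial_zF\in\sum_kg^{(k)}\mathcal P$ and $\partial_{\bar z}F\in\sum_k\overline{g^{(k)}}\mathcal P$. Choose $F_1\in\mathcal P$ with $\partial_zF_1=\partial_zF$. Then $\partial_{\bar z}(F-F_1)$ is antiholomorphic, and by ($*$) it is a $\mathcal K$-combination of the $\overline{g^{(k)}\Gamma_w}$. Integrating it gives $F=F_2+c(\tau)$ with $F_2\in\mathcal P$.

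It remains to show that $c\in\mathcal K$. Choose $H\in\mathcal P$ with $\partial_zH=F_2$. The corners of $\Pi$ carry only logarithmic singularities, so
\[
\int_\Pi F_2\,{\rm d}z\wedge{\rm d}\bar z=\int_0^\tau\big(H(z+1)-H(z)\big){\rm d}\bar z-\int_0^1\big(H(z+\tau)-H(z)\big){\rm d}\bar z\,.
\]
Both integrands lie in $\mathcal P$, and they are antiholomorphic because $F_2$ is doubly periodic. By ($*$), they are $\mathcal K$-combinations of the $\overline{\Gamma_w}$.

The integral of $\Gamma_w$ along either edge is a multiple of the finite limit of some $\Gamma_{w'}$ at $z=1$ or $z=\tau$. Such limits are coefficients of $\mathbb A$ or $e^{-2\pi i\mathsf a}\mathbb B$ and lie in $\mathcal H$. So the integral of $F_2$ lies in $\mathcal K$, and (\ref{mean}) gives $c\in\mathcal K$.
\end{proof}

\subsubsection{Imposing modularity}\label{s2}

\begin{lemma}\label{lem:mod}
An element of $\mathcal K$ that is modular of weight $(0,w)$ equals $\lambda(\Jeqv)$ for a unique functional $\lambda$.
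\end{lemma}

\begin{proof}
Write it as $\sum_ih_i\beta_i$ with $h_i\in\mathcal A$. By (E1) and the independence in (E5), each $h_i$ is modular of weight $(0,w-w_i)$. We show that a modular $h\in\mathcal A$ is constant.

For fixed $\bar\tau$, the function $h$ is rational in $\tau$ with poles only at $\bar\tau$ and $\infty$. The transformation $\tau\to-1/\tau$ shows that its poles are also among $\bar\tau$ and $0$. So there is no pole at $\infty$, and $\bar h$ is a polynomial in $1/y$ with coefficients in $\mathcal H$.

These coefficients have moderate growth, so $\bar h$ is an almost holomorphic modular form. Its holomorphic part is then a quasimodular form and determines it \cite{KZ}. By the independence of the $\tau^a\lambda_i(I)$ over quasimodular forms, the only quasimodular forms in $\mathcal H$ are constants. Hence $h$ is constant. Uniqueness follows from (E5).
\end{proof}

Lemmas \ref{lem:P} and \ref{lem:mod} give $C_S=\lambda_S(\Jeqv)$ with a complex-valued functional $\lambda_S$.

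\subsubsection{The Laurent polynomial}\label{s3}

For $c\in\mathcal K$, let $c^0\in\CC[\tau,\bar\tau,y^{-1}]$ be its term of order $q^0\bar q^0$. Put $\sigma=e^{2\pi iz}$. On the strip $|\Im z|\leq\frac12\Im\tau$ we have $g^{(k)}=g_0^{(k)}+O(e^{-y})$. Here $g_0^{(1)}=\frac\sigma{\sigma-1}-\frac12$, and the other $g_0^{(k)}$ are rational numbers.

Define $\Gamma_w^0$ like $\Gamma_w$, with $g_0^{(k)}$ and $q^{1/12}$ in place of $g^{(k)}$ and $\eta^2$. These are multiple polylogarithms in $\sigma$ with coefficients polynomial in $\tau$. Replacing $c$ and $\Gamma_w$ by $c^0$ and $\Gamma_w^0$ in $F\in\mathcal P$ defines $F^0$.

The rectangle $\mathcal R=\{0<\Re z<1,\ |\Im z|<\frac12\Im\tau\}$ is a fundamental domain of the torus. Let $\delta$ be the distance from $z$ to $\{0,1\}$. Integrating one kernel at a time shows that, for $y\to\infty$ with $|\Re\tau|\leq1$,
\begin{equation}\label{est}
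F-F^0=O\big(y^Me^{-y}(1+|\log\delta|)^M\big)\quad\text{on }\mathcal R\,.
\end{equation}
The same decay holds along any fixed path avoiding the integers, and for derivatives. A polynomial in $\tau,\bar\tau,y^{-1}$ with such decay is zero. Therefore $F^0$ is single-valued on $\CC\setminus\{0,1\}$ and satisfies (\ref{zeq}) with every term replaced by its degenerate version.

\begin{lemma}\label{lem:cusp}
If $\dim X\leq d$, then $F^0\in\mathcal V_d$ and $(S^{[0]})^0\in\mathcal V_d^{\rm c}$.
\end{lemma}

\begin{proof}
We use induction on $A+B$. Since $u=-\log|\sigma|^2/4y\in\mathcal V_0$, the degenerate kernels $f^{(k)}$ lie in $\mathcal V_0+\frac\sigma{\sigma-1}\mathcal V_0$. In (\ref{zeq}) they multiply only sums over smaller flats. With $\partial_\xi=\sigma\partial_\sigma$, we get
\[
\partial_\sigma F^0\in\frac1{y\sigma}\mathcal V_d+\frac1{y(\sigma-1)}\mathcal V_{d-1}\,.
\]
By (V1) there is a primitive $F_3\in\mathcal V_d$. The difference $F^0-F_3$ is antiholomorphic and single-valued, with logarithmic growth at $0,1,\infty$. So it is a constant $c\in\CC[\tau,\bar\tau,y^{-1}]$.

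Choose $H\in\mathcal V_d$ with $y\sigma\partial_\sigma H=F_3$. The rectangle $\mathcal R$ maps to the annulus $e^{-y}<|\sigma|<e^y$. The average of $F_3$ over $\mathcal R$ is therefore
\[
\tfrac14\big(\langle H\rangle_{|\sigma|=e^y}-\langle H\rangle_{|\sigma|=e^{-y}}\big)\,,
\]
where the brackets are averages over circles. On these circles $y^{-1}\log|\sigma|^2=\pm2$. By (V2), the average lies in $\mathcal V_d^{\rm c}$ up to $O(y^Me^{-y})$. Now (\ref{mean}) and (\ref{est}) give $c\in\mathcal V_d^{\rm c}$, so $F^0\in\mathcal V_d$.

Finally, $(S^{[0]})^0$ is the coefficient of the empty words in $F^0$. It is obtained from the expansion at $\sigma=1$ by setting
\[
\log|2\pi q^{1/12}z|^2=\log|1-\sigma|^2-y/3+o(1)
\]
to zero. By (V2), the result lies in $\mathcal V_d^{\rm c}$.
\end{proof}

Multiplication by $y^A$ proves Theorem \ref{thm:main}(c).

\subsubsection{Extracting the coefficients}\label{s4}

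Insert $C_S=\lambda_S(\Jeqv)$ into (\ref{Ceq}) and use (E2). By (E5) and the linear independence of $1$ and the $y^k\tilde{\rm G}_k$, we obtain for all $\omega\in\mathcal U$
\begin{equation}\label{rec}
\lambda_S([\epsilon_0,\omega])=4\lambda_{S'}(\omega)\,,\qquad\lambda_S(\epsilon_k\omega)=-4^{1-k}\lambda_{S_{(k)}}(\omega)\,.
\end{equation}
Let $\mathcal Z_j$ be zero for $j<0$, $\QQ$ for $j=0,1$, and $\Zsv$ for $j\geq2$. We claim that
\begin{equation}\label{claim}
\lambda_S(\mathcal U_+^{\,\nu})\subset\mathcal Z_{d-\nu}\quad\text{for all }\nu\geq0\text{ and }S\in\mathcal S(d;A,B)\,,
\end{equation}
where $\mathcal U_+^{\,0}=\mathcal U$. The proof is by induction on $B$. For $B=0$, the sum is a rational constant.

For $\nu\geq1$, the space $\mathcal U_+^{\,\nu}$ is spanned by the $\epsilon_k^{(j)}\omega$ with $\omega\in\mathcal U_+^{\,\nu-1}$. For $j=0$, the second equation in (\ref{rec}) lowers both $d$ and $\nu$ by one, so the induction hypothesis applies. For $j>0$, the first equation gives
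\[
\lambda_S(\epsilon_k^{(j)}\omega)=4\lambda_{S'}(\epsilon_k^{(j-1)}\omega)-\lambda_S(\epsilon_k^{(j-1)}[\epsilon_0,\omega])\,.
\]
The first term is covered by the induction on $B$ and the second by induction on $j$.

Only $\lambda_S(1)$ remains. We now know that $C_S-\lambda_S(1)$ is a $\Zsv$-combination of the $\beta_i$. Comparing the coefficients of $y^0q^0\bar q^0$ by means of (E1) and Lemma \ref{lem:cusp} gives $\lambda_S(1)\in\Zsv$.

For $d\leq1$ we need $\lambda_S(1)$ to be rational. The zero flat gives rational constants. A one-dimensional flat gives $\lambda_S(1)=0$: this follows from (E4) if $A+B\geq3$, while for $A=B=1$ the sum is a multiple of $\gr/y$ and $S^{[0]}=0$. This proves (\ref{claim}) and completes the proof of Theorem \ref{thm:main}. \qed

\subsection{Examples}\label{sec:ex}

We take the representations in terms of $\beta^{\rm eqv}$ from \cite[section 3.2]{source}.

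\paragraph{The bounds in (b) are sharp.} The non-holomorphic Eisenstein series ${\rm E}_2=-6\beqv14$ has one loop. Its $r$-th power has $r$ loops, and its functional is non-zero on $(\epsilon_4^{(1)})^r$. The two-loop MGF
\[
\cplus{2&1&1}{2&1&1}=-18\beqv{2&0}{4&4}-126\beqv38
\]
also attains the depth bound, with rational coefficients as required. The three-loop combination $2i\Im\cplus{0&1&2&2}{1&1&0&3}$ contains $-3\zeta_3\beqv14$. So rationality does not extend to depth $r-2$.

\paragraph{Depth two is not exhausted by two loops.} The purely imaginary modular function ${\rm F}^{-(2)}_{2,3}$ of \cite{Poincare} has depth two:
\[
{\rm F}^{-(2)}_{2,3}=\Xi-\tfrac57\zeta_3\beqv14\,,\qquad\Xi=90\Big(\beqv{2&1}{4&6}-\beqv{1&2}{4&6}+\beqv{2&1}{6&4}-\beqv{3&0}{6&4}\Big)\,.
\]
There are no relations among the $\epsilon_k^{(j)}$ in these degrees, so $\Xi$ has a rational functional. We claim that ${\rm F}^{-(2)}_{2,3}$ is not a complex linear combination of constants and admissible MGFs with at most two loops.

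Let $W$ be the $\QQ$-span of the modular invariant admissible MGFs with at most two loops. It is stable under complex conjugation, and by Theorem \ref{thm:main}(b) its functionals are rational on $\mathcal U_+$. Suppose the claim fails. Since $\beqv14\in W$, the rational functional of $\Xi$ on $\mathcal U_+$ is then a complex combination of those of $W$, and hence a rational one. So $\Xi\in W+\CC$ and also $\overline\Xi\in W+\CC$. But
\[
\overline\Xi=-\Xi+\tfrac{10}7\zeta_3\beqv14
\]
has an irrational coefficient at depth one by Ap\'ery's theorem \cite{Apery}, a contradiction.

\paragraph{Sums that do not come from graphs.} The forms $p_i-p_j$ on $\ZZ^N/\ZZ(1,\ldots,1)$ are unimodular of rank $N-1$. For $N\geq5$ they are not the edge momenta of any graph, because the complete graph $K_N$ is not planar. Theorem \ref{thm:main} still applies. For integers $a_{ij}\geq2$, the sum
\[
\Big(\frac{\Im\tau}\pi\Big)^{\sum a_{ij}}\sum_{\substack{p\in\Lambda^N/\Lambda\\ p_i\neq p_j}}\ \prod_{i<j}|p_i-p_j|^{-2a_{ij}}
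\]
is a $\Zsv$-combination of EIEIs of depth at most $N-1$.

\subsection{Beyond unimodular systems}\label{sec:general}

Theorem \ref{thm:main} is false without unimodularity. Take the forms $p_1\pm p_2$ on $\ZZ^2$ with all exponents equal to two. Then
\[
\mathcal C^+=\sum_{\alpha\in\Lambda/2\Lambda}{\rm E}_\alpha^2\,,\qquad{\rm E}_\alpha=\Big(\frac{\Im\tau}\pi\Big)^2\sum_{p\in\alpha\setminus0}|p|^{-4}\,.
\]
By Poisson summation, the classes of $0$ and $1$ have expansions in integer powers of $q$ and $\bar q$. For the classes of $\tau$ and $\tau+1$, the leading non-zero modes are $\pm c(y)(q^{1/2}+\bar q^{1/2})$ with $c\neq0$. So $\mathcal C^+$ contains the term $4c(y)^2(q\bar q)^{1/2}$, which is excluded by (E1).

The bound by the rank does persist at higher level. Let $\mathcal E_N$ be the space of holomorphic Eisenstein series of weight at least two for $\Gamma(N)$.

\begin{theorem}\label{thm:general}
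Consider an admissible sum (\ref{def}) of rank $r$ with arbitrary integral forms. Allow in its summand any weight $\Phi(p)$ that is periodic in the integer coordinates of $p$. Then there are an integer $N$ and finite-dimensional spaces $\CC=\mathcal M_0\subset\cdots\subset\mathcal M_r$, spanned by smooth modular forms for $\Gamma(N)$ with both weights non-negative, such that $y^{-A}\mathcal C^+\in\mathcal M_r$ and
\[
\partial\mathcal M_d\subset\mathcal M_d+\mathcal E_N\mathcal M_{d-1}\,,\qquad\bar\partial\mathcal M_d\subset\mathcal M_d+\overline{\mathcal E_N}\mathcal M_{d-1}\qquad(1\leq d\leq r)\,.
\]
\end{theorem}

This is the level-$N$ form of the recursive condition by which Brown defines modular iterated integrals of length at most $r$ \cite{BrownI}, with Eisenstein series as the only kernels. It includes elliptic MGFs at torsion points.

\begin{proof}
We repeat section \ref{sec:de} for sums $S_X[\Phi;\varphi,\psi]$ over the rational points of $X\otimes\tilde\Lambda$ that avoid all forms which are non-zero on $X$. The weight $\Phi$ is supported on a lattice and periodic under a sublattice. These sums are distributions on a finite cover of the torus, and we use them near $z_e=0$.

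In Lemma \ref{lem:line}, the exceptional points are now rational. After dividing $\kappa$ by a suitable integer, $\Phi(p+t\kappa)$ with $p\in Y$ vanishes unless $t\in\tilde\Lambda$. For such $t$, a finite Fourier expansion gives
\[
\Phi(p+t\kappa)=\sum_\alpha\Phi_{Y,\alpha}(p)\,\chi_\alpha(t)\,,
\]
where $\alpha$ runs over finitely many torsion points. The same proof yields (\ref{hsr}) with terms $f^{(k)}(z_\kappa+\alpha)S_Y[\Phi_{Y,\alpha};\varphi_{Y,k},\psi]$. So Lemma \ref{lem:de} holds with kernels at $z_\kappa+\alpha$ and rational $\ell_e(\kappa)$.

In Lemma \ref{lem:reg}, the singular kernels have $\alpha=0$ and $z_\kappa=cz_m$ with $c\in\QQ^\times$. Both $cf^{(1)}(cz)-f^{(1)}(z)$ and $f^{(2)}(cz)-f^{(2)}(z)$ are $O(|z|)$, so the proof is unchanged. At $m=0$, the kernels in (\ref{teq}) become those of (\ref{conv}) or $f^{(k)}(\alpha)$ with $k\geq2$ and $\alpha\neq0$. By (\ref{fk}), these are holomorphic Eisenstein series.

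In (\ref{teq}) and its conjugate, $A+B$ never increases, and new weights $\Phi$ arise only on smaller flats. Hence only finitely many weights and torsion points occur. Choose $N$ so that $\Gamma(N)$ fixes all of them. Let $\mathcal M_d$ be spanned by the constants and the $S^{[0]}$ with these weights, $\dim X\leq d$ and $A+B$ at most its initial value.
\end{proof}

\section{Conclusions and further directions}

We have shown that the rank of a unimodular lattice sum bounds both the depth of its EIEIs and the depth of the MZVs in its Laurent polynomial. It also forces the coefficients at depths $r$ and $r-1$ to be rational. The proof makes no use of vertices. The underlying fact is Lemma \ref{lem:line}: each Eisenstein series is produced by summing over one momentum, which lowers the rank.

The argument does not need, and does not establish, the explicit form of the change of alphabet $\phi^{\rm sv}$ given in \cite{source,zeta}. Theorem \ref{thm:general} makes no statement about the constants at higher level. Several questions remain.

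First, section \ref{sec:ex} shows that the filtration of EIEIs by loop order differs from the filtration by depth. It would be useful to describe it directly in terms of Tsunogai's derivations.

Second, the coefficients $\lambda(\epsilon[P])$ may obey a finer bound, with their depth as MZVs limited by $r-|P|$. This would require a suitable normalization of $\Jeqv$, such as the one in \cite{zeta}.

Third, the constants in Theorem \ref{thm:general} should be single-valued cyclotomic MZVs. Proving this would connect general lattice sums with the equivariant integrals for congruence subgroups studied in \cite{level2}.

\end{document}
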